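\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\dd}{\mathfrak d}
\newcommand{\dr}{\delta\!\rho}
\newcommand{\ds}{\delta\!\sigma}

\begin{document}
\title[Planar MHD with discontinuous conductivity]
{Uniqueness of finite energy solutions to the planar MHD system with only bounded density and electrical conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

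\begin{abstract}
We study incompressible magnetohydrodynamics with constant viscosity in a bounded planar domain, when \emph{the density and the electrical conductivity are discontinuous and carried by the flow.}

For data of arbitrary finite energy, we prove that there is exactly one weak solution. The coefficients need only be bounded, and their jumps can be of any size. Insulating regions are allowed, and so is vacuum provided the conductivity is at most a multiple of the density. No energy inequality is assumed. In particular, the two-fluid weak solutions of Gerbeau and Le Bris are unique in dimension two when the fluids have the same viscosity. We also obtain H\"older dependence on the data in negative norms.

The proof combines time weighted estimates for convective derivatives with a stability estimate one derivative below the energy level.
\end{abstract}
\maketitle

\section*{Introduction}

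Let $\Omega$ be a smooth, bounded and simply connected domain of $\R^2$. The motion in $\Omega$ of immiscible, incompressible and electrically conducting fluids with a common viscosity $\mu>0$ is governed by
\begin{equation*}
\left\{\begin{aligned}
&\rho_t+u\cdot\nabla\rho=0,\qquad \sigma_t+u\cdot\nabla\sigma=0,\\
&\rho(u_t+u\cdot\nabla u)-\mu\Delta u+\nabla P=-\Delta\psi\,\nabla\psi,\qquad \dv u=0,\\
&\sigma(\psi_t+u\cdot\nabla\psi)=\Delta\psi,\\
&u|_{\partial\Omega}=0,\qquad \psi|_{\partial\Omega}=0.
\end{aligned}\right.\tag{MHD}
\end{equation*}
Here $\rho\ge0$ is the density, $\sigma\ge0$ the conductivity, $u$ the velocity and $P$ the pressure. The magnetic field is $b=\nabla^\perp\psi$, the current is $j=\Delta\psi$, and the wall is a perfect conductor. The third line is Ohm's law. If $\sigma>0$, it gives the usual induction equation
\begin{equation}\label{eq:induction}
b_t+u\cdot\nabla b-b\cdot\nabla u=\nabla^\perp(\sigma^{-1}j),
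\end{equation}
whereas in an insulating region it says that no current flows. The main example is that of two fluids, for which $\rho$ and $\sigma$ take two values. It arises in models of aluminium electrolysis \cite{GLL}.

For regular solutions, the energy $\cE:=\frac12\int_\Omega(\rho|u|^2+|\nabla\psi|^2)\,dx$ satisfies
\begin{equation}\label{eq:energy}
\cE(t)+\int_\tau^t\!\!\int_\Omega\bigl(\mu|\nabla u|^2+\sigma|\psi_t+u\cdot\nabla\psi|^2\bigr)=\cE(\tau).
\end{equation}
It is invariant under the scaling $(\rho,\sigma,u,\psi)\mapsto(\rho,\sigma,\lambda u,\psi)(\lambda^2t,\lambda x)$ of the equations. Finite energy data with bounded coefficients are therefore critical.
\medbreak
For constant $\rho$ and $\sigma$, existence and uniqueness in the energy space go back to Duvaut and Lions \cite{DuL} and to Sermange and Temam \cite{ST}. In 1997, Gerbeau and Le Bris \cite{GLB} constructed global weak solutions when viscosity and conductivity are positive functions of a bounded density. Their work extends that of P.-L.~Lions \cite{PL} on the inhomogeneous Navier--Stokes equations. Desjardins and Le Bris \cite{DLB} then proved regularity results in dimension two for nearly constant viscosity. To our knowledge, the uniqueness of the weak solutions of \cite{GLB} with variable conductivity has remained open, even in dimension two with constant viscosity.

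Uniqueness is known in smaller classes. Huang and Wang \cite{HW} obtained global strong planar solutions with vacuum when the resistivity $\sigma^{-1}$ is constant. Gui \cite{Gui} proved global well-posedness in $\R^2$ with variable conductivity, for coefficients bounded away from zero and data more regular than the energy space. In $\R^3$, small critical data with bounded density are treated by Li, Ni and Shou \cite{LNS} for constant resistivity, and by Abidi, Gui and Zhang \cite{AGZ} for resistivity close to a constant.

More is known without a magnetic field. Danchin and Mucha \cite{DM} proved uniqueness for bounded density, with vacuum, and $H^1$ velocity. Danchin and Wang \cite{DW} reached critical Besov spaces, in which $\nabla u\in L^1_tL^\infty_x$. Hao, Shao, Wei and Zhang \cite{HSWZ2} showed that $\sqrt t\,\nabla u\in L^2_tL^\infty_x$ is enough, and obtained uniqueness in $L^2(\R^2)$ for densities bounded away from zero. See H.~Wang \cite{Wang} for bounded domains and Violini \cite{Vio} for a patch surrounded by vacuum.
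\medbreak
A variable conductivity brings a new difficulty. The energy estimate for the difference of two solutions of \eqref{eq:induction} contains the term
$$\int_\Omega(\sigma^{-1}-\bar\sigma^{-1})\,\bar j\,(j-\bar j)\,dx.$$
The difference of two transported discontinuous functions depends linearly on the velocities only in negative norms, and $j-\bar j$ has no derivative to spare. The authors of \cite{AGZ} point out that, because the resistivity varies, the bound on $\sqrt t\,\nabla u$ does not suffice for their uniqueness proof. They assume more on the data in order to get $\nabla u\in L^1_tL^\infty_x$, a property that is not available for finite energy data.

The purpose of this paper is to prove uniqueness for (MHD) \emph{in the whole class of finite energy weak solutions}, with no regularity and no smallness condition on $\rho$ and $\sigma$. The estimates involve no positive lower bound on either coefficient, so that they also cover a conducting fluid in contact with an insulator or with vacuum.

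\section{Tools, results and approach}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\|\cdot\|$ for $\|\cdot\|_2$. The spaces $H^1_0=H^1_0(\Omega)$ and $V:=\{v\in (H^1_0)^2:\dv v=0\}$ are normed by $\|\nabla\cdot\|$, and their duals are $H^{-1}$ and $V'$. The convective derivative is denoted by
$$\dot h=D_th:=h_t+u\cdot\nabla h .$$
Throughout, the data satisfy, for some positive numbers $\rho^*$ and $\kappa$,
\begin{equation}\label{eq:data}
0\le\rho_0\le\rho^*,\qquad 0\le\sigma_0\le\kappa\rho_0,\qquad \sqrt{\rho_0}\,u_0\in L^2,\qquad \psi_0\in H^1_0 ,
\end{equation}
and $\cE_0$ is their energy. If $\rho_0$ is bounded away from zero, the second condition only says that $\sigma_0$ is bounded and nonnegative.

\begin{definition}\label{def:weak}
A \emph{weak solution} on $[0,T]$ consists of bounded nonnegative functions $\rho,\sigma$ and of $u,\psi$ with
\begin{equation}\label{eq:class}
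\sqrt\rho\,u\in L^\infty(0,T;L^2),\quad u\in L^2(0,T;V),\quad \psi\in L^\infty(0,T;H^1_0)\cap L^2(0,T;H^2),
\end{equation}
such that, for all scalar $\chi$ and divergence free $v$ in $C_c^\infty([0,T)\times\Omega)$,
\begin{gather*}
\iint\rho\,\dot\chi+\int\rho_0\chi(0)=0,\qquad \iint\sigma\dot\chi+\int\sigma_0\chi(0)=0,\\
\iint\bigl(\rho u\cdot\dot v-\mu\nabla u:\nabla v+\nabla\psi\otimes\nabla\psi:\nabla v\bigr)+\int\rho_0u_0\cdot v(0)=0,\\
\iint\bigl(\sigma\psi\,\dot\chi-\nabla\psi\cdot\nabla\chi\bigr)+\int\sigma_0\psi_0\chi(0)=0.
\end{gather*}
\end{definition}

By the DiPerna--Lions theory \cite{DPL,PL}, bounded solutions of the transport equation with velocity in $L^2(0,T;V)$ are unique, renormalized and continuous in time with values in $L^2$, and they obey the comparison principle. Hence every weak solution satisfies
\begin{equation}\label{eq:order}
0\le\rho\le\rho^*\quad\text{and}\quad 0\le\sigma\le\kappa\rho .
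\end{equation}

\begin{remark}\label{rem:GLB}
Planar weak solutions in the sense of \cite{GLB}, with constant viscosity, satisfy Definition \ref{def:weak}. Indeed, the conductivity is then a continuous positive function of $\rho$, so it is transported. Testing \eqref{eq:induction} by $\nabla^\perp\Delta^{-1}\chi$, where $\Delta$ is the Dirichlet Laplacian, gives $\dot\psi=\sigma^{-1}\Delta\psi$. Lemma \ref{lem:chain}(i) then yields the last identity of the definition.
\end{remark}

Our main result is the following.

\begin{theorem}\label{thm:main}
For all data satisfying \eqref{eq:data}, System {\rm(MHD)} has a global weak solution, and for each $T>0$ it is the only weak solution on $[0,T]$. Moreover:
\begin{itemize}
\item $\dot u$ and $\dot\psi$ belong to $L^2_{loc}((0,\infty);H^1_0)$, and the second and third lines of {\rm(MHD)} hold almost everywhere for a suitable pressure;
\item the balance \eqref{eq:energy} holds, with $\cE(\tau)\le\cE_0$, for all $0<\tau<t$;
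\item there is a constant $K$, depending only on $\Omega,\mu,\rho^*,\kappa$ and an upper bound for $\cE_0$, such that
\end{itemize}
\begin{multline}\label{eq:K}
\sup_{t>0}\Bigl(\cE+t\|\nabla u\|^2+t\|\psi\|_{H^2}^2+t^2\|u\|_{H^2}^2+t^2\|\nabla\dot\psi\|^2\Bigr)\\
+\int_0^\infty\Bigl(\|\nabla u\|^2+\|\psi\|_{H^2}^2+t\|\nabla\dot\psi\|^2+t^2\|\nabla\dot u\|^2+t\|\nabla u\|_\infty^2\Bigr)dt\le K.
\end{multline}
\end{theorem}

Since $H^2(\Omega)$ is an algebra, \eqref{eq:K} implies that
\begin{equation}\label{eq:reg}
u,\psi\ \text{ are bounded in }\ L^\infty(\tau,T;H^2)\cap H^1(\tau,T;H^1_0)\quad\text{for all }0<\tau<T.
\end{equation}

The solution is stable under perturbations of the coefficients that are small only in a negative norm. For two sets of data, put
$$\dd:=\|\rho_0-\bar\rho_0\|_{H^{-1}}+\|\sigma_0-\bar\sigma_0\|_{H^{-1}}+\|\rho_0u_0-\bar\rho_0\bar u_0\|_{V'}+\|\sigma_0\psi_0-\bar\sigma_0\bar\psi_0\|_{H^{-1}}.$$

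\begin{theorem}\label{thm:stab}
Let two sets of data satisfy \eqref{eq:data} and have energy at most $\cE^*$. For all $0<\tau<T$, the corresponding solutions satisfy
$$\sup_{[0,T]}\bigl(\|\rho-\bar\rho\|_{H^{-1}}+\|\sigma-\bar\sigma\|_{H^{-1}}\bigr)+\sup_{[\tau,T]}\bigl(\|\nabla(u-\bar u)\|+\|\nabla(\psi-\bar\psi)\|\bigr)\le C\dd^{\alpha}.$$
Here $\alpha>0$ depends only on $\Omega,\mu,\rho^*,\kappa,\cE^*,T$, and $C$ depends on these quantities and on $\tau$.
\end{theorem}

\begin{remark}
Fix Lipschitz data $u_0$ and $\psi_0$. If $\rho_0$ and $\sigma_0$ oscillate periodically at scale $\varepsilon$, and $\bar\rho_0,\bar\sigma_0$ are their means, then $\dd=O(\varepsilon)$. So the effective conductivity is the arithmetic mean, and homogenization takes place at an algebraic rate. The same rate holds in the insulating limit $\sigma_0=1_D+\varepsilon1_{\Omega\setminus D}$, when $\rho_0$ is bounded away from zero.
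\end{remark}

\begin{remark}
Assumption \eqref{eq:data} covers every two-fluid configuration with positive densities, and the plasma--vacuum patch $\rho_0=\sigma_0=1_D$ for any measurable set $D$. It also covers $\sigma_0=0$, which is the Navier--Stokes system. It excludes a vacuum that conducts electricity, a case allowed in the existence theorem of \cite{GLB}. We do not treat that case, nor that of variable viscosity.
\end{remark}

We now describe the proofs. In Ohm's law, $\sigma$ multiplies a convective derivative, exactly as $\rho$ does in the momentum equation. Both equations can thus be differentiated along the flow without any derivative falling on the coefficients. This technique is due to Hoff \cite{Hoff95} for compressible flows, and it leads to \eqref{eq:K}. The pressure is handled by Hardy--BMO duality, as in \cite{Des,Wang}. Because the coefficients may vanish, we bound $\nabla u$ and $\nabla\psi$ through a localized Lorentz estimate, which for the velocity comes from \cite{HSWZ1,Wang}.

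As in Danchin and Wang \cite{DW}, we measure the difference of the transported quantities in $H^{-1}$, with the weight $t^{-1}$, and pair it with time weighted convective derivatives. The lack of a bound for $\nabla\bar u$ in $L^1_tL^\infty_x$ is compensated by a Hardy inequality, following \cite{HSWZ2}. With Ohm's law, this pairing controls $\psi-\bar\psi$ in $L^\infty_tL^2(\sigma\,dx)\cap L^2_tH^1_x$, which is one derivative below the energy. The point of the proof is that the momentum equation closes at the same level, if one estimates $\rho(u-\bar u)$ in $V'$. Every nonlinear term then costs at most one logarithm, with a coefficient that is integrable in time, and Osgood's lemma applies. Only one of the two solutions has to be regular.

Related uses of duality or of norms below the energy level appear in \cite{Hoff06,PT,HSWZ1} for fluids with variable density, and in \cite{LTX,DZ} for liquid crystals.
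\medbreak
Section \ref{s:apriori} contains the a priori estimates and Section \ref{s:exist} the construction of a solution. Stability and uniqueness are proved in Section \ref{s:unique}. The elliptic and functional inequalities are collected in the Appendix. From now on $\mu=1$, as one may replace the unknowns by $(\rho,\mu\sigma,\mu^{-1}u,\mu^{-1}\psi)(t/\mu,x)$.

\section{A priori estimates}\label{s:apriori}

Let $X_T:=W^{2,1}_6((0,T)\times\Omega)$ be the space of functions with one time derivative and two space derivatives in $L^6$. We call a solution on $[0,T]$ \emph{regular} if $\rho$ and $\sigma$ are positive and Lipschitz on $[0,T]\times\overline\Omega$, if $u,\psi\in X_T$, and if, locally in $t\in(0,T)$,
\begin{equation}\label{eq:regular}
u_t,\psi_t\in W^{2,1}_6,\qquad u,\psi\in L^\infty_tW^{3,6},\qquad P\in L^\infty_tW^{2,6},\qquad P_t\in L^6_tW^{1,6}.
\end{equation}
The pressure is normalized to have mean zero.

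\begin{proposition}\label{prop:apriori}
A regular solution with data \eqref{eq:data} satisfies \eqref{eq:energy}. It also satisfies \eqref{eq:K} on $(0,T)$, with $K$ depending only on $\Omega,\rho^*,\kappa$ and an upper bound for $\cE_0$.
\end{proposition}

\begin{proof}
All constants depend only on these quantities. Set $E:=\dot\psi$, $U:=\nabla u$ with $U_{ij}=\partial_ju_i$, and
$$A:=\|U\|^2+\|\sqrt\sigma E\|^2,\qquad B:=\|\sqrt\rho\,\dot u\|^2+\|\nabla E\|^2,\qquad G:=\|\nabla\dot u\|^2,\qquad M:=A+B^{1/2}.$$
The functions $\dot u$ and $E$ vanish on $\partial\Omega$. For a scalar $h$, a vector field $q$ and a matrix field $S$, we have
\begin{equation}\label{eq:comm}
\begin{aligned}
&D_t\nabla h=\nabla\dot h-U^T\nabla h,&&D_tU=\nabla\dot u-U^2,\\
&D_t\dv q=\dv(\dot q-Uq),&\quad&D_t\dv S=\dv(\dot S-SU^T).
\end{aligned}
\end{equation}
Since $U$ is a traceless $2\times2$ matrix, $U^2$ is a multiple of the identity. Thus $U:U^2=\tr U^3=0$, while $\dv\dot u=\tr U^2$.

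\medbreak\noindent\emph{Step 1: energy and elliptic bounds.}
Testing the momentum equation by $u$ and using
$$\frac12\frac d{dt}\|\nabla\psi\|^2=-\int\Delta\psi\,\psi_t=-\|\sqrt\sigma E\|^2+\int\Delta\psi\;u\cdot\nabla\psi$$
gives \eqref{eq:energy}. Hence $\|\nabla\psi\|\le C$ and $\int_0^TA\,dt\le C$.

Apply Lemma \ref{lem:lip} to $\Delta\psi=\sigma E$. For all $r>0$ it gives
$$\|\nabla\psi\|_\infty\le C\bigl(r^{-1}+A^{1/2}+rB^{1/2}\bigr).$$
We choose $r=M^{-1/2}$. (At a time when $M=0$, both $u$ and $\psi$ vanish.) Together with $H^2$ regularity for the Laplacian and for the Stokes system
$$-\Delta u+\nabla P=-\rho\dot u-\sigma E\nabla\psi,$$
this yields
\begin{equation}\label{eq:ell}
\|\nabla\psi\|_\infty^2+\|\psi\|_{H^2}^2\le CM,\qquad \|\psi\|_{H^2}^2\le CA,\qquad \|u\|_{H^2}+\|\nabla P\|\le CM.
\end{equation}
Applying Lemma \ref{lem:lip} to the same Stokes system, we get for all $r>0$
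\begin{equation}\label{eq:Ur}
\|U\|_\infty\le C\Bigl(r^{-1}A^{1/2}+B^{1/2}+rG^{1/2}+M^{1/2}\bigl(A^{1/2}+rB^{1/2}\bigr)\Bigr).
\end{equation}
The choice $r=M^{-1/2}$ gives
\begin{equation}\label{eq:UM}
M^2\|U\|_\infty\le C\bigl(M^3+M^{3/2}G^{1/2}\bigr).
\end{equation}

\noindent\emph{Step 2: estimate of $A$.}
By \eqref{eq:comm} and the momentum equation,
$$\frac12\frac d{dt}\|U\|^2=-\int\Delta u\cdot\dot u=-\|\sqrt\rho\,\dot u\|^2+\int P\tr U^2-\int\sigma E\,\nabla\psi\cdot\dot u .$$
Lemma \ref{lem:divcurl} bounds the pressure term by $CAM$. As $\sigma\le\kappa\rho$, the last term is at most $C(AMB)^{1/2}$. Next, we apply $D_t$ to $\sigma E=\dv\nabla\psi$ and find
\begin{equation}\label{eq:E}
\sigma\dot E=\dv Q,\qquad Q:=\nabla E-\cD\nabla\psi,\qquad \cD:=U+U^T .
\end{equation}
Testing by $E$ gives
$$\frac12\frac d{dt}\|\sqrt\sigma E\|^2+\|\nabla E\|^2=\int\cD\nabla\psi\cdot\nabla E\le C(AMB)^{1/2}.$$
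Since $AM=A^2+AB^{1/2}$, Young's inequality leads to
\begin{equation}\label{eq:A}
A'+B\le CA^2 .
\end{equation}
Therefore $(tA)'+tB\le A+CA\,(tA)$. As $A$ is integrable, $tA$ tends to $0$ along a sequence of times going to $0$. Gronwall's lemma then gives
\begin{equation}\label{eq:level1}
\sup_{(0,T)}tA+\int_0^Tt\,M^2\,dt\le C .
\end{equation}

\noindent\emph{Step 3: estimate of $B$.}
Write the momentum equation as $\rho\dot u=\dv(U-PI-\Sigma)$, where $\Sigma:=\nabla\psi\otimes\nabla\psi-\frac12|\nabla\psi|^2I$. Applying $D_t$ and testing by $\dot u$, we obtain
$$\frac12\frac d{dt}\|\sqrt\rho\,\dot u\|^2+G=\int\dot P\tr U^2-\int P\tr(U\nabla\dot u)+\int H:\nabla\dot u,$$
with $H:=U^2+UU^T+\dot\Sigma-\Sigma U^T$. Because $D_t\tr U^2=2\tr(U\nabla\dot u)$, this reads
$$\frac d{dt}\Bigl(\frac12\|\sqrt\rho\,\dot u\|^2-\int P\tr U^2\Bigr)+G=-3\int P\tr(U\nabla\dot u)+\int H:\nabla\dot u .$$
We have $|H|\le C(|U|^2+|\nabla\psi||\nabla E|+|\nabla\psi|^2|U|)$ and $\|U\|_4^2\le C\|U\|\|u\|_{H^2}$. So \eqref{eq:ell} gives $\|H\|\le CM^{3/2}$. By Lemma \ref{lem:divcurl}, the whole right-hand side is at most $CM^{3/2}G^{1/2}$.

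For the magnetic part, we use the identity
$$\frac12\frac d{dt}\|Q\|^2=-\int\dv Q\;\dot E-\int Q\cdot\bigl(U^T\nabla E+D_t(\cD\nabla\psi)\bigr).$$
If $E$ is any smooth function vanishing on $\partial\Omega$, it follows from \eqref{eq:comm} and one integration by parts. It extends by density to $E\in W^{2,1}_2$. By \eqref{eq:E}, the first term on the right equals $-\int\sigma\dot E^2\le0$. Moreover, $\|Q\|\le CM$ and
$$|D_t(\cD\nabla\psi)|\le C\bigl(|\nabla\dot u||\nabla\psi|+|U|^2|\nabla\psi|+|U||\nabla E|\bigr).$$
Thus \eqref{eq:ell} and \eqref{eq:UM} give
$$\frac d{dt}\|Q\|^2\le C\bigl(M^2\|U\|_\infty+M^{3/2}G^{1/2}\bigr)\le C\bigl(M^3+M^{3/2}G^{1/2}\bigr).$$

Now set
$$\cB:=\|\sqrt\rho\,\dot u\|^2+\|Q\|^2-2\int P\tr U^2+\lambda A^2 .$$
Both $\|\cD\nabla\psi\|^2$ and $|\int P\tr U^2|$ are at most $C(A^2+AB^{1/2})$. We can therefore fix $\lambda$ so large that $C^{-1}M^2\le\cB\le CM^2$. Adding the previous inequalities, and using \eqref{eq:A} for $A^2$, we get
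$$\cB'+G\le C\cB^{3/2}.$$
Hence $y:=t^2\cB$ satisfies $y'+t^2G\le Ct\cB\sqrt{1+y}$. By \eqref{eq:level1}, the function $t\cB=y/t$ has a bounded integral. In particular $\liminf_{t\to0}y=0$. Integrating $(\sqrt{1+y})'\le Ct\cB$ bounds $y$, and then
\begin{equation}\label{eq:level2}
\sup_{(0,T)}tM+\int_0^Tt^2G\,dt\le C .
\end{equation}

Finally, we take $r=\sqrt t$ in \eqref{eq:Ur} and use $M\le C/t$. This gives
$$t\|U\|_\infty^2\le C(A+tB+t^2G).$$
With \eqref{eq:ell}, \eqref{eq:level1} and \eqref{eq:level2}, all the bounds in \eqref{eq:K} follow.
\end{proof}

\section{Existence}\label{s:exist}

We use the following classical maximal regularity result, from \cite[Ch.~IV]{LSU} in the scalar case and from \cite{LS,Dan06} for the Stokes system. Let $a$ be positive and Lipschitz on $[0,T]\times\overline\Omega$, and let $F\in L^6((0,T)\times\Omega)$. Let $v_0\in W^{5/3,6}(\Omega)$ vanish on $\partial\Omega$, and be divergence free in the Stokes case. Then each of the Dirichlet problems
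$$av_t-\Delta v=F\qquad\text{and}\qquad av_t-\Delta v+\nabla q=F,\quad\dv v=0$$
has a unique solution in $X_T$ with initial value $v_0$, and
\begin{equation}\label{eq:MR}
\|v\|_{X_T}+\|\nabla q\|_{L^6}\le C\bigl(\|v_0\|_{W^{5/3,6}}+\|F\|_{L^6}\bigr).
\end{equation}
The constant depends only on $\Omega$ and on upper bounds for $T$, $\|a\|_{W^{1,\infty}}$ and $\|1/a\|_\infty$. Recall also that $X_T$ embeds in $C([0,T];W^{5/3,6})$ and in $C^\beta([0,T];C^{1,\beta}(\overline\Omega))$ for some $\beta>0$.

\begin{proposition}\label{prop:smooth}
Let $\rho_0,\sigma_0$ be positive and Lipschitz on $\overline\Omega$. Let $u_0,\psi_0\in W^{5/3,6}$ vanish on $\partial\Omega$, with $\dv u_0=0$. Then {\rm(MHD)} has a global regular solution.
\end{proposition}

\begin{proof}
For $T\le1$, let $\mathcal C$ be the set of $(v,\chi)\in C([0,T];C^1(\overline\Omega))$ of norm at most $1+\|(u_0,\psi_0)\|_{C^1}$, such that $v$ is divergence free and vanishes on $\partial\Omega$. Extend $(v,\chi)\in\mathcal C$ to be constant in time on $[T,1]$, and transport $\rho_0,\sigma_0$ by $v$. Then solve successively on $[0,1]$, with data $\psi_0$ and $u_0$,
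$$\sigma\psi_t-\Delta\psi=-\sigma v\cdot\nabla\chi,\qquad \rho u_t-\Delta u+\nabla P=-\rho v\cdot\nabla v-\Delta\psi\nabla\chi,\quad\dv u=0.$$
By \eqref{eq:MR}, $(u,\psi)$ is bounded in $X_1$ independently of $(v,\chi)$ and $T$. For small $T$, the map $(v,\chi)\mapsto(u,\psi)$ thus sends $\mathcal C$ into a compact subset of $\mathcal C$. It is continuous by uniqueness for the linear problems. Schauder's theorem gives a local solution in $X_T$.

To check \eqref{eq:regular}, let $\delta_h$ be a difference quotient in time and $\zeta\in C_c^\infty(0,T)$. The function $f:=\zeta\delta_h\psi$ solves
$$\sigma(\cdot+h)f_t-\Delta f=\sigma(\cdot+h)\zeta'\delta_h\psi-\zeta(\delta_h\sigma)\psi_t-\zeta\delta_h(\sigma u\cdot\nabla\psi).$$
The right-hand side is bounded in $L^6$ by $C+C\|\nabla f\|_{L^6}$, and $f$ is bounded in $L^6$. By interpolation and \eqref{eq:MR}, $f$ is bounded in $X_T$ uniformly in $h$. It follows that $\zeta\delta_h(\Delta\psi\nabla\psi)$ is bounded in $L^6$, so the same argument applies to $\zeta\delta_hu$ and $\zeta\delta_h\nabla P$. This gives the statements on $u_t,\psi_t$ and $P_t$. In particular, $u_t$ and $\psi_t$ are locally in $C_tC^1_x$. The other statements follow from $W^{2,6}$ and then $W^{3,6}$ elliptic regularity, applied first to $\psi$ and then to $u$.

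Suppose that a solution cannot be continued beyond some $T^*<\infty$. By Proposition \ref{prop:apriori}, near $T^*$ we have $\nabla u\in L^1_tL^\infty_x$, $u\in L^\infty_tH^2$ and $\Delta\psi=\sigma\dot\psi\in L^\infty_tL^6$. Hence $\rho$ and $\sigma$ stay Lipschitz and bounded away from zero. Also $\sigma u\cdot\nabla\psi$, $\rho u\cdot\nabla u$ and $\Delta\psi\nabla\psi$ belong to $L^6((0,T^*)\times\Omega)$. By \eqref{eq:MR}, $u,\psi\in X_{T^*}$, and we can restart at time $T^*$. This is a contradiction.
\end{proof}

We turn to general data \eqref{eq:data}. Extend $\rho_0$ and $\sigma_0$ by zero, mollify them at scale $1/n$, and add $1/n$ and $\kappa/n$ respectively. The resulting functions converge almost everywhere, and satisfy $0<\sigma_0^n\le\kappa\rho_0^n$ and $\rho_0^n\le\rho^*+1$. Take $\psi_0^n\in C_c^\infty(\Omega)$ tending to $\psi_0$ in $H^1_0$.

For the velocity, put $v_0:=\sqrt{\rho_0}u_0$. Let $\tilde u^n$ be the orthogonal projection in $L^2(\rho_0^n\,dx)$ of $v_0/\sqrt{\rho_0^n}$ onto the closure of $V$. Then
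$$\|\sqrt{\rho_0^n}\,\tilde u^n\|\le\|v_0\|\quad\text{and}\quad\rho_0^n\tilde u^n=\sqrt{\rho_0^n}\,v_0\ \text{ in }V'.$$
Choose a divergence free $u_0^n\in C_c^\infty(\Omega)$ with $\|u_0^n-\tilde u^n\|\le1/n$. Then $\rho_0^nu_0^n\to\rho_0u_0$ in $V'$, and the upper limit of the initial energies is at most $\cE_0$.

The solutions given by Proposition \ref{prop:smooth} satisfy \eqref{eq:K}, hence \eqref{eq:reg}, uniformly in $n$. Along a subsequence, $(\rho^n,\sigma^n)$ converges weak-$*$ in $L^\infty$, and $(u^n,\psi^n)$ converges strongly in $C([\tau,T];H^1_0)$ for all $0<\tau<T$. This allows us to pass to the limit on $[\tau,T]$ in each integral of Definition \ref{def:weak}. All the integrands are bounded in $L^2(0,T;L^1)$, so the contribution of $[0,\tau]$ is $O(\sqrt\tau)$ uniformly in $n$. The limit is therefore a weak solution.

The functions $\dot u^n$ and $\dot\psi^n$ converge weakly in $L^2(\tau,T;H^1_0)$ to $\dot u$ and $\dot\psi$. By lower semicontinuity, the limit satisfies \eqref{eq:K} and $\cE\le\cE_0$. By \eqref{eq:reg}, Lemma \ref{lem:chain}(i) and de Rham's theorem, the equations for $u$ and $\psi$ hold almost everywhere. Lemma \ref{lem:chain}(ii) and the computation of Step 1 above give \eqref{eq:energy} for $\tau>0$. This proves all of Theorem \ref{thm:main} except uniqueness.

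\section{Stability and uniqueness}\label{s:unique}

We compare an arbitrary weak solution with one that has the regularity just obtained. The following notation is used throughout this section:
$$w:=u-\bar u,\quad\phi:=\psi-\bar\psi,\quad\dr:=\rho-\bar\rho,\quad\ds:=\sigma-\bar\sigma,\quad R:=\|\dr\|_{H^{-1}}+\|\ds\|_{H^{-1}}.$$
The derivatives $\dot{\bar u}$ and $\dot{\bar\psi}$ are taken along $\bar u$.

\begin{proposition}\label{prop:stab}
Let $(\rho,\sigma,u,\psi)$ be a weak solution on $[0,T]$ whose norms in \eqref{eq:class} are at most $N$. Let $(\bar\rho,\bar\sigma,\bar u,\bar\psi)$ be a solution constructed in Section \ref{s:exist}. Assume that both sets of data satisfy \eqref{eq:data}. There exist $C,\gamma>0$, depending only on $\Omega,T,\rho^*,\kappa,K,N$, such that
\begin{equation}\label{eq:stab}
\sup_{[0,T]}R^2+\int_s^T\bigl(\|\sqrt\rho\,w\|^2+\|\nabla\phi\|^2\bigr)dt\le Cs^\gamma
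\end{equation}
whenever $0<s<\min(1,T)$ and $\dd\le s$.
\end{proposition}

\begin{proof}
Let $z(t)\in V$ be the solution of the Stokes problem
$$\int\nabla z:\nabla v=\int\rho w\cdot v\qquad\text{for all }v\in V.$$
Then $\|\nabla z\|=\|\rho w\|_{V'}$ and $\|z\|_{H^2}\le C\|\sqrt\rho\,w\|$. For $t\in[s,T]$, we shall estimate
$$Y(t):=s^{1/2}+\|\nabla z(t)\|^2+\|\sqrt\sigma\,\phi(t)\|^2+\int_s^t\bigl(\|\sqrt\rho\,w\|^2+\|\nabla\phi\|^2\bigr)d\tau .$$
The Gronwall coefficient will be
$$g:=\|\nabla u\|^2+\|\nabla\bar u\|^2+\|\psi\|_{H^2}^2+\|\bar\psi\|_{H^2}^2+t^2\|\nabla\dot{\bar u}\|^2+t\|\nabla\dot{\bar\psi}\|^2,$$
which satisfies $\int_0^Tg\,dt\le C$.

\medbreak\noindent\emph{Step 1: bounds for small times.}
By \eqref{eq:order}, the fluxes $\rho u,\sigma u,\bar\rho\bar u,\bar\sigma\bar u$ are bounded in $L^\infty(0,T;L^2)$. Hence
\begin{equation}\label{eq:Rcrude}
R(t)\le\dd+Ct\quad\text{on }[0,T].
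\end{equation}
Next, we have
\begin{gather*}
\|\rho u\otimes u\|\le C\|\sqrt\rho\,u\|^{1/2}\|u\|_6^{3/2}\le C\|\nabla u\|^{3/2},\\
\|\nabla\psi\|_4^2\le C\|\psi\|_{H^2},\qquad\|\sigma\psi u\|\le C\|\nabla u\| .
\end{gather*}
The weak formulation therefore gives
$$\|(\rho u)(t)-\rho_0u_0\|_{V'}\le Ct^{1/4},\qquad\|(\sigma\psi)(t)-\sigma_0\psi_0\|_{H^{-1}}\le Ct^{1/2},$$
and the same holds for the second solution. From \eqref{eq:K} and the Gagliardo--Nirenberg inequality,
$$\|\bar u\|_{W^{1,3}}\le Ct^{-2/3},\qquad\|\bar\psi\|_{W^{1,3}}\le Ct^{-1/6}.$$
Functions in $W^{1,3}$ are multipliers of $H^1_0$. We write
$$\rho w=(\rho u-\bar\rho\bar u)-\dr\,\bar u,\qquad\sigma\phi=(\sigma\psi-\bar\sigma\bar\psi)-\ds\,\bar\psi,$$
and use $R\le Ct$ on $[s,T]$. On that interval we find
$$\|\nabla z\|\le Ct^{1/4},\qquad\|\sqrt\sigma\phi\|^2\le\|\sigma\phi\|_{H^{-1}}\|\nabla\phi\|\le Ct^{1/2}.$$
Similarly, $\int\rho|\bar u|^2\le C+CR\|\bar u\|_{W^{1,3}}\|\nabla\bar u\|\le Ct^{-1/6}$. Consequently, on $[s,T]$,
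\begin{equation}\label{eq:crude}
\|z\|_{H^2}^2\le C\|\sqrt\rho\,w\|^2\le Ct^{-1/6}\qquad\text{and}\qquad Y(t)\le C_*t^{1/2}.
\end{equation}
These bounds hold for almost every $t$. We shall see in Step 3 that $Y$ has a continuous representative, for which the last one holds everywhere.

\medbreak\noindent\emph{Step 2: the transported coefficients.}
Let $\bar X(t,\tau,\cdot)$ be the flow of $\bar u$ from time $\tau$ to time $t$, for $s\le\tau\le t$. It preserves measure and fixes $\partial\Omega$. By \eqref{eq:K},
$$\int_\tau^t\|\nabla\bar u\|_\infty\le\sqrt{K\log(t/\tau)}\le K+\tfrac14\log(t/\tau).$$
So for $\chi\in C_c^\infty(\Omega)$, the function $\chi_\tau:=\chi\circ\bar X(t,\tau,\cdot)$ satisfies $\|\nabla\chi_\tau\|\le C(t/\tau)^{1/4}\|\nabla\chi\|$. It is Lipschitz in $(\tau,x)$ and compactly supported in $\Omega$. Using it as a test function in $\partial_t\dr+\dv(\dr\,\bar u)=-\dv(\rho w)$ gives
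$$\int\dr(t)\,\chi=\int\dr(s)\,\chi_s+\int_s^t\!\!\int\rho w\cdot\nabla\chi_\tau .$$
The same identity holds for $\ds$, with $\sigma w$ in place of $\rho w$. Since $\sigma\le\kappa\rho$ and $R(s)\le Cs$, we obtain
$$R(t)\le Ct^{1/4}s^{3/4}+C\int_s^t(t/\tau)^{1/4}\|\sqrt\rho\,w\|\,d\tau .$$
We deduce two estimates:
\begin{equation}\label{eq:R}
R(t)^2\le Ct\,Y(t)\qquad\text{and}\qquad\int_s^t\frac{R(\tau)^2}{\tau^2}\,d\tau\le CY(t).
\end{equation}
The first follows from the Cauchy--Schwarz inequality. The second follows from Hardy's inequality: the operator $f\mapsto t^{-3/4}\int_0^t\tau^{-1/4}f(\tau)\,d\tau$ has norm at most $4$ on $L^2(0,\infty)$.

\medbreak\noindent\emph{Step 3: two identities.}
By Lemma \ref{lem:chain}(i),
$$\partial_t(\rho\bar u)+\dv(\rho u\otimes\bar u)=\rho\dot{\bar u}+\rho w\cdot\nabla\bar u,$$
and likewise for $\sigma\bar\psi$. We subtract these relations from the equations for $\rho u$ and $\sigma\psi$, and use the equations for $\bar u$ and $\bar\psi$. On $(s,T)$, this gives
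\begin{align}
\partial_t(\rho w)+\dv(\rho u\otimes w)-\Delta w&=-\dr\,\dot{\bar u}-\rho w\cdot\nabla\bar u-\dv\Gamma\quad\text{in }V',\label{eq:w}\\
\partial_t(\sigma\phi)+\dv(\sigma\phi u)-\Delta\phi&=-\ds\,\dot{\bar\psi}-\sigma w\cdot\nabla\bar\psi,\label{eq:phi}
\end{align}
where $\Gamma:=\nabla\phi\otimes\nabla\psi+\nabla\bar\psi\otimes\nabla\phi$.

Equation \eqref{eq:w} shows that $\partial_t(\rho w)\in L^1(s,T;V')$. Thus $z\in W^{1,1}(s,T;V)$, and we may test \eqref{eq:w} by $z$. Since $\int\nabla w:\nabla z=\int\rho|w|^2$, we get
\begin{equation}\label{eq:idz}
\frac12\frac d{dt}\|\nabla z\|^2+\|\sqrt\rho\,w\|^2=\int\rho w\cdot(u\cdot\nabla z)-\int\rho(w\cdot\nabla\bar u)\cdot z-\int\dr\,\dot{\bar u}\cdot z+\int\Gamma:\nabla z .
\end{equation}
In \eqref{eq:phi}, both $\Delta\phi$ and the right-hand side are in $L^2((s,T)\times\Omega)$. Lemma \ref{lem:chain}(ii) gives
\begin{equation}\label{eq:idphi}
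\frac12\frac d{dt}\|\sqrt\sigma\phi\|^2+\|\nabla\phi\|^2=-\int\ds\,\dot{\bar\psi}\,\phi-\int\sigma\phi\;w\cdot\nabla\bar\psi .
\end{equation}
In particular, $Y$ is absolutely continuous.

\medbreak\noindent\emph{Step 4: the nonlinear terms.}
Let $L\ge2$ be a parameter, which may depend on $t$, and set
$$\Lambda(h):=\sqrt L\,\|\nabla h\|+e^{-L}\|h\|_{H^2}.$$
By Lemma \ref{lem:log}, for $f\in H^1$ and $h\in H^2\cap H^1_0$,
\begin{equation}\label{eq:prod}
\|f\nabla h\|+\|h\nabla f\|\le C\|f\|_{H^1}\Lambda(h).
\end{equation}
We apply this with $h=z$ and with $f$ running over the components of $u,\bar u,\dot{\bar u},\nabla\psi,\nabla\bar\psi$. The four terms on the right of \eqref{eq:idz} are bounded, up to a constant, by
\begin{gather*}
\|\sqrt\rho\,w\|\|\nabla u\|\Lambda(z),\qquad\|\sqrt\rho\,w\|\|\nabla\bar u\|\Lambda(z),\\
R\|\nabla\dot{\bar u}\|\Lambda(z),\qquad\|\nabla\phi\|\bigl(\|\psi\|_{H^2}+\|\bar\psi\|_{H^2}\bigr)\Lambda(z).
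\end{gather*}
For the third one we used $|\int\dr\,\dot{\bar u}\cdot z|\le R\|\nabla(\dot{\bar u}\cdot z)\|$. Their sum is at most
$$C\Bigl(\|\sqrt\rho\,w\|+\|\nabla\phi\|+\frac Rt\Bigr)g^{1/2}\Lambda(z).$$

We now come to the term with the difference of conductivities. The first inequality of \eqref{eq:R} gives $R\|\nabla\dot{\bar\psi}\|\le C(gY)^{1/2}$. Hence \eqref{eq:prod} yields
$$\Bigl|\int\ds\,\dot{\bar\psi}\,\phi\Bigr|\le R\|\nabla(\dot{\bar\psi}\phi)\|\le C(gY)^{1/2}\bigl(\sqrt L\|\nabla\phi\|+e^{-L}g^{1/2}\bigr).$$
For the last term of \eqref{eq:idphi}, we apply Lemma \ref{lem:log} to the product of $\nabla\bar\psi$ and $\sqrt\sigma\phi$. As $\sigma\le\kappa\rho$ and $\|\phi\|_4\le C$,
$$\Bigl|\int\sigma\phi\;w\cdot\nabla\bar\psi\Bigr|\le C\|\sqrt\rho\,w\|\,g^{1/2}\bigl(\sqrt L\|\sqrt\sigma\phi\|+e^{-L}\bigr).$$
We add \eqref{eq:idz} and \eqref{eq:idphi} and use Young's inequality. For every $\eta>0$,
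\begin{equation}\label{eq:Y}
Y'\le\eta\frac{R^2}{t^2}+C_\eta\,g\Bigl(LY+e^{-2L}\bigl(1+\|z\|_{H^2}^2\bigr)\Bigr).
\end{equation}

\noindent\emph{Step 5: the Osgood argument.}
Put $Y_*:=C_*T^{1/2}$. By \eqref{eq:crude},
$$Y\le Y_*\qquad\text{and}\qquad1+\|z\|_{H^2}^2\le Ct^{-1/6}\le C/Y.$$
We choose $L:=\log(e^2Y_*/Y)\ge2$, so that $e^{-2L}\le CY^2$. The last bracket in \eqref{eq:Y} is then at most $C\omega(Y)$, where $\omega(y):=y\log(e^2Y_*/y)$ is increasing on $(0,Y_*]$.

Integrate \eqref{eq:Y} from $s$ to $t$. If $\eta$ is small enough, the second inequality of \eqref{eq:R} allows us to absorb the first term. Since $Y(s)\le C_*s^{1/2}$, we get
$$Y(t)\le C_1s^{1/2}+C_1\int_s^tg\,\omega(Y)\,d\tau .$$
Let $Z(t)$ be the minimum of the right-hand side and $Y_*$. Then $Y\le Z$ and $Z'\le C_1g\,\omega(Z)$. Integrating,
$$\log\frac{e^2Y_*}{Z(t)}\ge\theta\log\frac{e^2Y_*}{Z(s)},\qquad\theta:=\exp\Bigl(-C_1\int_0^Tg\,dt\Bigr).$$
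Thus $Y\le Cs^{\theta/2}$ on $[s,T]$, and $\theta$ is bounded below in terms of the quantities in the statement. Together with \eqref{eq:R} on $[s,T]$ and \eqref{eq:Rcrude} on $[0,s]$, this proves \eqref{eq:stab}.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{thm:main}]
Compare any weak solution with the solution of Section \ref{s:exist} that has the same data. Here $\dd=0$, so we may let $s\to0$ in \eqref{eq:stab}. We obtain $\rho=\bar\rho$, $\sigma=\bar\sigma$, $\psi=\bar\psi$ and $\rho w=0$. Equation \eqref{eq:w} reduces to $\Delta w=0$ in $V'$. Hence $w=0$, in the vacuum region as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
By Theorem \ref{thm:main}, both solutions satisfy \eqref{eq:K} and \eqref{eq:reg}. We may thus assume that $0<\dd<\min(1,T)$, and apply \eqref{eq:stab} with $s=\dd$. This gives the bound on $R$. For the other bounds we may also assume that $\dd\le\tau$. Testing the difference of the momentum equations by $w$, we find on $[\tau,T]$
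\begin{align*}
\|\nabla w\|^2&=-\int\rho(\dot u-\dot{\bar u})\cdot w-\int\dr\,\dot{\bar u}\cdot w+\int\Gamma:\nabla w\\
&\le C\bigl(\|\nabla\dot u\|+\|\nabla\dot{\bar u}\|\bigr)\bigl(\|\sqrt\rho\,w\|+R\bigr)+C\|\nabla\phi\| ,
\end{align*}
where we used the $H^2$ bounds in \eqref{eq:reg}. Therefore
$$\int_\tau^T\bigl(\|\nabla w\|^2+\|\nabla\phi\|^2\bigr)dt\le C\dd^{\gamma/2}.$$
Finally, $w$ and $\phi$ are bounded in $H^1(\tau,T;H^1_0)$. The inequality $\|h\|_{L^\infty_t}^2\le C\|h\|_{L^2_t}\|h\|_{H^1_t}$, for $H^1_0$-valued $h$, gives the result with $\alpha=\gamma/8$.
\end{proof}

\appendix
\section{}

We first prove the Lipschitz estimate used in Section \ref{s:apriori}; compare \cite{HSWZ1,Wang}. With $L^{2,1}$ the Lorentz space and $B(x,r)$ a disc, set
$$[F]_r:=\sup_{x\in\Omega}\|F1_{B(x,r)}\|_{L^{2,1}(\Omega)}.$$

\begin{lemma}\label{lem:lip}
Let $F\in L^6$. Let $v\in H^1_0$ solve either $-\Delta v=F$, or $-\Delta v+\nabla q=F$ with $\dv v=0$. Then, for all $r>0$,
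\begin{equation}\label{eq:lip1}
\|\nabla v\|_\infty\le C(\Omega)\bigl(r^{-1}\|\nabla v\|+[F]_r\bigr).
\end{equation}
Moreover, if $0\le a\le a^*$ and $h\in H^1_0$, then for all $r>0$,
\begin{equation}\label{eq:lip2}
[ah]_r\le C(a^*)\bigl(\|\sqrt a\,h\|+r\|\nabla h\|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We use two classical facts, valid for both problems (see \cite[Ch.~IV]{Galdi} for the Stokes system). The first is the estimate $\|v\|_{W^{2,p}}\le C\|F\|_p$ for $1<p<\infty$. By real interpolation it also holds with $L^{2,1}$ in place of $L^p$. Since $|x|^{-1}\in L^{2,\infty}(\R^2)$, it follows that
\begin{equation}\label{eq:global}
\|\nabla v\|_\infty\le C\|F\|_{L^{2,1}}.
\end{equation}
The second is the local estimate up to the boundary. There is $r_0=r_0(\Omega)>0$ such that, if $x\in\Omega$, $r\le r_0$ and $F=0$ in $\Omega\cap B(x,r)$, then
$$|\nabla v(x)|\le Cr^{-1}\|\nabla v\|_{L^2(\Omega\cap B(x,r))}.$$

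For $r\ge r_0$, \eqref{eq:lip1} follows from \eqref{eq:global} by covering $\Omega$ with finitely many discs. For $r<r_0$ and $x\in\Omega$, let $v'$ be the solution with source $F1_{B(x,r)}$. Then $\|\nabla v'\|_\infty\le C[F]_r$ by \eqref{eq:global}. The local estimate gives
$$|\nabla(v-v')(x)|\le Cr^{-1}\|\nabla v\|+C\|\nabla v'\|_\infty ,$$
and \eqref{eq:lip1} follows.

For \eqref{eq:lip2}, extend $a$ and $h$ by zero. Let $\bar h$ be the mean of $h$ on $D:=B(x,r)$, and let $m:=\int_Da$. By the H\"older and Sobolev--Poincar\'e inequalities,
$$\|a(h-\bar h)1_D\|_{L^{2,1}}\le Cr^{1/2}\|h-\bar h\|_{L^4(D)}\le Cr\|\nabla h\| .$$
Moreover $\|a1_D\|_{L^{2,1}}\le C(a^*m)^{1/2}$ by interpolation between $L^1$ and $L^\infty$, and
$$m^{1/2}|\bar h|\le\|\sqrt a\,h\|+\|\sqrt a\,(h-\bar h)\|_{L^2(D)}\le\|\sqrt a\,h\|+Cr\|\nabla h\| .\qedhere$$
\end{proof}

\begin{lemma}\label{lem:divcurl}
For $P\in H^1(\Omega)$, $u\in V$ and $v\in(H^1_0)^2$,
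$$\Bigl|\int P\tr(\nabla u\,\nabla v)\Bigr|\le C\|\nabla P\|\|\nabla u\|\|\nabla v\| .$$
\end{lemma}

\begin{proof}
Extend $u$ and $v$ by zero. Then $\tr(\nabla u\nabla v)=\sum_i\partial_iu\cdot\nabla v_i$ is a sum of products of a divergence free field with a gradient. By \cite{CLMS}, its norm in the Hardy space $\mathcal H^1(\R^2)$ is at most $C\|\nabla u\|\|\nabla v\|$. In particular its integral is zero, so we may assume that $P$ has mean zero. Then $P$ has an extension to $\R^2$ whose $H^1$ norm, and hence BMO norm, is at most $C\|\nabla P\|$. We conclude by duality.
\end{proof}

The next two inequalities are variants of the Brezis--Gallou\"et inequality \cite{BG}.

\begin{lemma}\label{lem:log}
There is $C=C(\Omega)$ such that, for all $L\ge2$,
\begin{align*}
\|fh\|&\le C\|f\|_{H^1}\bigl(\sqrt L\|h\|+e^{-L}\|h\|_4\bigr)&&\text{for }f\in H^1,\ h\in L^4,\\
\|h\|_\infty&\le C\bigl(\sqrt L\|\nabla h\|+e^{-L}\|h\|_{H^2}\bigr)&&\text{for }h\in H^2\cap H^1_0 .
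\end{align*}
\end{lemma}

\begin{proof}
The first inequality follows from H\"older's inequality, from the bound $\|f\|_{2L}\le C\sqrt L\|f\|_{H^1}$, and from
$$\|h\|_{2L/(L-1)}\le\|h\|^{1-2/L}\|h\|_4^{2/L}\le e^4\bigl(\|h\|+e^{-2L}\|h\|_4\bigr).$$
For the second, write $|h(x)|\le\frac1{2\pi}\int_\Omega|x-y|^{-1}|\nabla h(y)|\,dy$ and split the integral at $|x-y|=e^{-2L}\operatorname{diam}\Omega$. Use $\nabla h\in L^2$ on the outer part and $\nabla h\in L^4$ on the inner part.
\end{proof}

The last lemma justifies the computations with rough coefficients that may vanish.

\begin{lemma}\label{lem:chain}
Let $I$ be a bounded interval and $u\in L^2(I;V)$. Let $a$ be a bounded solution of $a_t+\dv(au)=0$ in $I\times\Omega$.
\begin{enumerate}
\item[(i)] If $h\in L^2(I;H^1)$ and $h_t\in L^1(I\times\Omega)$, then $\partial_t(ah)+\dv(ahu)=a\dot h$.
\item[(ii)] If $h\in L^\infty(I;H^1_0)$ and $\partial_t(ah)+\dv(ahu)=F\in L^2(I\times\Omega)$, then $\int ah^2$ agrees almost everywhere with an absolutely continuous function whose derivative is $2\int Fh$.
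\end{enumerate}
\end{lemma}

\begin{proof}
For (i), test the equation for $a$ by the product of a test function and a mollification of $h$, and pass to the limit.

For (ii), we have $(ah)_t\in L^2(I;H^{-1})$ and $a_t\in L^2(I;W^{-1,4})$. Denote translation in time by $\varepsilon$ with a prime. Then
$$a'h'^2-ah^2=(a'h'-ah)(h+h')-(a'-a)hh'.$$
As $\varepsilon\to0$, $h+h'\to2h$ in $L^2_{loc}(I;H^1_0)$ and $hh'\to h^2$ in $L^2_{loc}(I;W^{1,4/3}_0)$. Integrating over $\Omega$ and dividing by $\varepsilon$, we obtain in the limit
$$\frac d{dt}\int ah^2=2\langle(ah)_t,h\rangle-\langle a_t,h^2\rangle=2\int ah\,u\cdot\nabla h+2\int Fh-\int au\cdot\nabla h^2=2\int Fh.\qedhere$$
\end{proof}

\end{document}
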